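\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title{\bf The Atomic Condition for Pl\"ucker Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $\ell^p$ norm of the Pl\"ucker coordinates defines an anisotropic area.
De Rosa and Tione proved that it satisfies the rank part of the atomic condition
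for planes in $\RR^4$, and they asked about other dimensions and codimensions.
We show that their theorem extends to surfaces of any codimension, but not to
dimension three, and not to codimension two in general. It fails in high dimensions for
every $p$ outside $[4/3,4]$. For planes in $\RR^4$, we prove the full atomic condition
on that interval, and we disprove it for $p>4$ and for $p$ near~$1$.
\end{abstract}

\section{Introduction}

A point $T$ in the real Grassmannian $\Gr(d,n)$ has a vector $x=(x_I)$ of Pl\"ucker
coordinates, unique up to scale. For $1<p<\infty$, set $\Psi_p(T)=\|x\|_p/\|x\|_2$.
Integrating $\Psi_p$ over the tangent planes of a $d$-dimensional surface in $\RR^n$ gives
its $\ell^p$ area. For $p=2$ this is the usual area, whose first variation is expressed by
the orthogonal projection onto $T$. For other exponents, that role is played by an
oblique projection $P(T)$ onto $T$. Its entries are
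\begin{equation}\label{eq:P}
P(T)_{ij}\,=\,\frac{\sum_K x_{iK}\,x^*_{jK}}{\sum_I |x_I|^p},
\qquad\text{where}\quad t^*=\mathrm{sign}(t)\,|t|^{p-1}.
\end{equation}
Here $K$ and $I$ run over index sets of size $d-1$ and $d$, and $x$ is skew-symmetric in
its indices.

An {\em average} is a matrix $\int P(T)\,d\mu(T)$, where $\mu$ is a probability measure on
$\Gr(d,n)$. The {\em atomic condition} (AC) of De Philippis, De Rosa and Ghiraldin
\cite{DDG} has two parts:
\begin{itemize}
\item[(AC1)] Every average has rank at least $d$.
\item[(AC2)] If an average has rank $d$, then $\mu$ is a Dirac measure.
\end{itemize}
The atomic condition is necessary and sufficient for the anisotropic version of Allard's
rectifiability theorem \cite{DDG}. The rank part (AC1) already implies rectifiability of
the mass \cite{ADHR} and the Michael--Simon inequality \cite{DGPR}. For $d=1$ and $d=n-1$,
(AC) amounts to strict convexity \cite{DDG}, so it holds for all $p$.

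The other Grassmannians are much less understood. De Rosa and Tione
\cite[Theorem~6.1]{DT} proved (AC1) on $\Gr(2,4)$ for all $p$. In \cite[Remark 6.4]{DT} they
asked whether this persists in higher dimension or codimension. They also reported
simulations indicating that $\Psi_p$ always satisfies a certain scalar inequality that
implies (AC). De Rosa, Firester and Tsiamis \cite{DFT} proved that inequality for
$2-\frac{7}{10\min(d,n-d)}\le p\le 2$, and they showed that it fails for $p>4$ when
$2\le d\le n-2$. The inequality is only known to be sufficient, so its failure decides
neither (AC) nor (AC1). Jakimiuk, Kolasi\'nski and Le\'sniak \cite{JKL} constructed other
norms that violate (AC1) for $2\le d\le n-3$, and they left codimension two open.

In this article we answer the question about (AC1), and we show that the $\ell^p$ area can
violate (AC) in every intermediate dimension. Here is the smallest instance.

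\begin{example}[$d=2$, $n=4$]\label{ex:first}
Let $T(a,b)$ be the row span of the matrix
$$\begin{bmatrix} 1 & 1 & a & -a\\ b & -b & 1 & 1\end{bmatrix}.$$
Its Pl\"ucker coordinates are
$$x_{12}=-2b,\quad x_{34}=2a,\quad x_{13}=x_{24}=1-ab,\quad x_{14}=x_{23}=1+ab.$$
For $0<b<a$, the planes $T(a,b)$ and $T(b,a)$ together span $\RR^4$. Hence the midpoint of
their orthogonal projections has rank $4$. Now take $p=6$ and $b=0.1$. The formulas in
the proof of Theorem \ref{thm:fail24} give a value $a\approx 0.27$ at which the midpoint
of the two projections (\ref{eq:P}) has rank $2$. Thus (AC2) fails for a measure with two
atoms.
\end{example}

Let $p_0=1.167\ldots$ be the solution of $(2p-1)\,2^{p/2}=2$. Our results are as follows.

\begin{theorem}\label{thm:main}
The $\ell^p$ area has the following properties.
\begin{itemize}
\item[(a)] {\rm (AC1)} holds on $\Gr(2,n)$ for all $n$ and $p$. It fails on $\Gr(3,n)$ for all
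large $n$ and $p$, and it fails on $\Gr(n-2,n)$ for $n\ge 30$ and $p\ge 1000$.
\item[(b)] If $p<4/3$ or $p>4$, then {\rm (AC1)} fails whenever $d$ and $n-d$ are large enough.
\item[(c)] {\rm (AC)} holds on $\Gr(2,4)$ for $4/3\le p\le 4$. If $p<p_0$ or $p>4$, then
{\rm (AC)} fails on every $\Gr(d,n)$ with $2\le d\le n-2$.
\end{itemize}
\end{theorem}

So the dimensions in which (AC1) always holds are $1$ and $2$, and the only such
codimension is $1$. On $\Gr(2,4)$, an exponent $p\ge 2$ satisfies (AC) if and only if
$p\le 4$. We do not decide (AC) on $\Gr(2,4)$ for $p_0\le p<4/3$, nor in high dimensions
for $p\neq2$ in $[4/3,4]$.

The sections proceed as follows. Section 2 derives formula (\ref{eq:P}) and proves (AC1)
for surfaces. Section 3 treats $\Gr(2,4)$ and establishes part (c). Section 4 contains the two
counterexamples in part (a). In Section 5 we prove part (b). Its main ingredient is an
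entropy bound for the determinantal point process of a Hadamard matrix.

\section{Oblique projections}

Throughout we write $q=p-1$, and we apply $t\mapsto t^*$ to vectors coordinatewise.
For $p=2$, formula (\ref{eq:P}) is the expression for the orthogonal projection in
\cite[Theorem 2.1]{DFRS} and \cite[Lemma 4.11]{BK}. The use of oblique projections to
study (AC) goes back to \cite{DFT,JKL}. We collect the facts that we need.

\begin{proposition}\label{prop:P}
The matrix $P(T)$ is idempotent with image $T$. It is characterized by
\begin{equation}\label{eq:deriv}
\tr\bigl(L\,P(T)\bigr)\,=\,\frac{d}{ds}\Big|_{s=0}\log\bigl\|(\wedge^d e^{sL})\,x\bigr\|_p
\qquad\text{for all }L\in\RR^{n\times n}.
\end{equation}
For signed permutation matrices $g$, and subspaces $T\subseteq\RR^n$ and
$T'\subseteq \RR^{n'}$, we have
$$P(gT)=g\,P(T)\,g^{-1},\quad P(T\oplus T')=P(T)\oplus P(T'),\quad
P(T^\perp)=\Id-P(T)^\top.$$
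\end{proposition}

\begin{proof}
Both sides of (\ref{eq:deriv}) are linear in $L$. For $L=e_je_i^\top$, the derivative of
$(\wedge^d e^{sL})x$ has the entry $x_{iK}$ in position $jK$, for $j\notin K$, and it has zeros
in the positions without $j$. This gives (\ref{eq:deriv}). Next let $L=vu^\top$, so that the
left side is $u^\top P(T)v$. If $u\perp T$, then $e^{sL}$ fixes $T$ pointwise and the right
side is $0$. If $v\in T$, then $L$ acts on $T$ with trace $u^\top v$, and this is the value of the
right side. Hence $P(T)$ maps into $T$ and is the identity on $T$.

The first rule holds because $\wedge^d g$ preserves the $\ell^p$ norm. Applied to
$g=\Id\oplus(-\Id)$, it shows that $P(T\oplus T')$ is block diagonal. The blocks are found
from $\|x\wedge x'\|_p=\|x\|_p\|x'\|_p$. Finally, the Hodge star is a signed permutation of
coordinates, and $(\wedge^{n-d}e^{-sL^\top})\star x=e^{-s\tr L}\star(\wedge^de^{sL})x$.
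This yields the third rule.
\end{proof}

By (\ref{eq:deriv}), the stress tensor of $\Psi_p$ in the sense of \cite{DDG,DT} equals
$\Psi_p(T)P(T)^\top$. The positive factor can be absorbed into $\mu$. Therefore our (AC1)
and (AC2) agree with \cite[Definition~3.1]{DT}.

\begin{corollary}\label{cor:pad}
If {\rm (AC)} or {\rm (AC1)} fails on $\Gr(d,n)$, then it fails on $\Gr(d',n')$ whenever
$d'\ge d$ and $n'-d'\ge n-d$.
\end{corollary}

\begin{proof}
Replace each $T$ by $T\oplus\RR^{d'-d}\oplus\{0\}$. The rank of an average grows by $d'-d$.
\end{proof}

\begin{remark}
Suppose the average of $\mu$ has image $U$. Consider the $d$-varifold given by the product
of Lebesgue measure on $U$ with $\Psi_p^{-1}\mu$. Its first variation involves only
derivatives along $U$, so it is stationary. If $\dim U=d$ and $\mu$ is not a Dirac measure,
then this varifold has positive density and is not rectifiable. If (AC1) fails, then we
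obtain a stationary $d$-varifold supported on a linear space of dimension less than $d$.
\end{remark}

Our first theorem extends \cite[Theorem 6.1]{DT} from $n=4$ to all $n$.

\begin{theorem}\label{thm:rank2}
For $d\ge2$, every average has rank at least two. In particular, {\rm (AC1)} holds on
$\Gr(2,n)$ for all $n$ and $p$.
\end{theorem}

\begin{proof}
Normalize $\|x\|_p=1$. Set $\pi_i=\sum_{I\ni i}|x_I|^p=P_{ii}$ and
$\pi_{ij}=\sum_{I\ni i,j}|x_I|^p$. For $i\ne j$, only sets $K$ that avoid both $i$ and $j$
contribute to (\ref{eq:P}). H\"older's inequality gives
$$|P_{ij}|\,\le\,(\pi_i-\pi_{ij})^{1/p}\,(\pi_j-\pi_{ij})^{1-1/p}.$$
Let $A$ be the average of $\mu$. Since $d\ge 2$, there are $i\neq j$ with
$c=\int\pi_{ij}\,d\mu>0$. A second application of H\"older's inequality shows
$|A_{ij}|\le(A_{ii}-c)^{1/p}(A_{jj}-c)^{1-1/p}$, and likewise for $A_{ji}$. As
$A_{ii},A_{jj}\ge c$, we obtain
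$A_{ii}A_{jj}-A_{ij}A_{ji}\ge c\,(A_{ii}+A_{jj}-c)>0$.
\end{proof}

Together with \cite[Theorem 1.6]{DGPR}, this gives the Michael--Simon inequality for the
$\ell^p$ area of surfaces, for every $p$ and in every codimension. Certain $\ell^p$ areas
were treated earlier in~\cite{FT}.

\section{Planes in four-space}

For $S,T\in\Gr(2,4)$ we define
$$\tau(T,S)\,=\,2-\tr\bigl(P(T)P(S)\bigr).$$
The scalar inequality of \cite[Definition 3.3]{DT} asks that $\tau(T,S)>0$ for $T\ne S$.
It implies (AC). Indeed, if the image of an average $A$ lies in a plane $S$, then
$\int\tau(T,S)\,d\mu(T)=\tr((\Id-P(S))A)=0$, and so $\mu$ is the Dirac measure at $S$.

We group the six Pl\"ucker coordinates into complementary pairs:
$$x\,=\,(x_1,x_1';\,x_2,x_2';\,x_3,x_3')\,=\,(x_{12},x_{34};\,x_{13},x_{42};\,x_{14},x_{23}).$$
The Pl\"ucker quadric is $\Pf(x)=\sum_i x_ix_i'$. Its polarization is
$[x,y]=\sum_i(x_iy_i'+x_i'y_i)$.

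\begin{lemma}\label{lem:tau}
If $T$ and $S$ have Pl\"ucker vectors $x$ and $y$ with $\|x\|_p^p=\|y\|_p^p=Z$, then
$$Z^2\,\tau(T,S)\,=\,Z^2-\langle x^*,y\rangle\langle y^*,x\rangle+[x,y]\,[x^*,y^*].$$
\end{lemma}

\begin{proof}
We may assume $Z=1$. Write $x=a\wedge b$ and $y=c\wedge e$, and regard $x^*$ and $y^*$
as alternating forms $\omega$ and $\eta$. By (\ref{eq:deriv}), we have
$\tr(LP(T))=\omega(La,b)+\omega(a,Lb)$ and $P(S)v=\eta(v,e)c+\eta(c,v)e$. Taking $L=P(S)$,
we find that $\tr(P(T)P(S))$ equals
$$\omega(a,c)\eta(b,e)+\omega(b,e)\eta(a,c)-\omega(a,e)\eta(b,c)-\omega(b,c)\eta(a,e).$$
The negatives of these terms are four of the six terms in the shuffle expansion of
$(\omega\wedge\eta)(a,b,c,e)=[x,y][x^*,y^*]$. The other two are $\omega(x)\eta(y)=1$ and
$\omega(y)\eta(x)$.
\end{proof}

We start with the negative result. The threshold $p=4$ for the sign of $\tau$ was found in
\cite{DFT}. The additional point below is that the scalar $\tau$ controls the whole matrix.

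\begin{theorem}\label{thm:fail24}
Let $p>4$ or $p<p_0$. There is a path of pairs $T\ne S$ in $\Gr(2,4)$ along which
$\tau$ takes both signs and
\begin{equation}\label{eq:scalar}
\bigl(P(T)-P(S)\bigr)^2\,=\,\tfrac12\,\tau(T,S)\cdot\Id .
\end{equation}
Consequently, {\rm (AC2)} fails on $\Gr(2,4)$ for a measure with two atoms.
\end{theorem}

\begin{proof}
Let $p>4$. We take $T=T(a,b)$ and $S=T(b,a)$ from Example \ref{ex:first}, with
$0\le b<a<1$. Put $\Delta=2^p(a-b)(a^q-b^q)$, so that $0<\Delta<Z$. Lemma \ref{lem:tau} gives
$$Z^2\tau\,=\,\Delta(2Z-\Delta)-4(a-b)^2
\Bigl(2(1+ab)^{2q}-2(1-ab)^{2q}-4^q(a^{2q}+b^{2q})\Bigr).$$
This is positive for $b=0$. For $(a,b)=(2\epsilon,\epsilon)$, the first summand is
$O(\epsilon^p)$, so the total is $-64q\,\epsilon^4+o(\epsilon^4)$. We fix a small
$\epsilon>0$ and use the path $a=2\epsilon$, $0\le b\le\epsilon$.

Now let $p<p_0$. Write $U(t)$ for the span of $(r,0,r^{-1},r^{-1})$ and
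$(0,r,r^{-1},-r^{-1})$, where $r^2=\sqrt2\,e^t$. Its Pl\"ucker vector is
$(\sqrt2e^t,-\sqrt2e^{-t};\,1,1;\,-1,-1)$. We take $T=U(t)$ and $S=U(-t)$ for $t>0$.
With $\beta=2^{p/2}$, Lemma \ref{lem:tau} gives
\begin{align*}
Z^2\tau\,&=\,(4+2\beta\cosh pt)^2-\bigl(4+2\beta\cosh((p-2)t)\bigr)^2
+(4-4\cosh2t)(4-\beta^2\cosh2qt)\\
&=\,8(2+\beta)\bigl((2p-1)\beta-2\bigr)\,t^2+O(t^4).
\end{align*}
This is negative for small $t$. As $t\to\infty$, the two planes tend to complementary
coordinate planes, and $\tau\to2$.

To prove (\ref{eq:scalar}), we use the following signed permutations:
\begin{align*}
p>4:&\qquad g(v)=(v_2,v_1,-v_4,-v_3), & h(v)&=(v_3,v_4,v_1,v_2),\\
p<p_0:&\qquad g(v)=(v_1,-v_2,v_4,v_3), & h(v)&=(v_2,v_1,v_3,-v_4).
\end{align*}
In both cases $g$ is an involution with two-dimensional eigenspaces, and $T$ and $S$ each
meet both eigenspaces in a line. So $P=P(T)$ and $Q=P(S)$ commute with $g$, and $P-Q$
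restricts to a traceless $2\times2$ matrix on each eigenspace. The square of such a matrix
is scalar. The map $h$ preserves the set $\{T,S\}$, so it commutes with $(P-Q)^2$. It
swaps the eigenspaces because $gh=-hg$. Hence the two scalars agree, and
$\tr((P-Q)^2)=2\tau$ gives (\ref{eq:scalar}).

For the average $A=\lambda P+(1-\lambda)Q$, we deduce
\begin{equation}\label{eq:quad}
A-A^2\,=\,\lambda(1-\lambda)(P-Q)^2\,=\,\tfrac12\lambda(1-\lambda)\,\tau\cdot\Id.
\end{equation}
At a zero of $\tau$, the matrix $A$ is idempotent of trace two, so it has rank two.
\end{proof}

We now turn to the positive result.

\begin{theorem}\label{thm:hold24}
If $4/3\le p\le4$, then $\tau(T,S)>0$ for all $T\neq S$ in $\Gr(2,4)$. Hence {\rm (AC)} holds.
\end{theorem}

For the proof we fix such $p$, $T$ and $S$. We normalize $\|x\|_p=\|y\|_p=1$, and we choose
the sign of $y$ so that $\langle x^*,y\rangle+\langle y^*,x\rangle\ge0$. Set
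$$u=x-y,\quad v=x^*-y^*,\quad D_i=u_iv_i+u_i'v_i',\quad D=D_1+D_2+D_3,\quad
E=-[x,y][x^*,y^*].$$
Each product $u_Iv_I$ is nonnegative, and $D=2-\langle x^*,y\rangle-\langle y^*,x\rangle$
lies in $(0,2]$. Since $\langle x^*,y\rangle\langle y^*,x\rangle\le(1-D/2)^2$,
Lemma \ref{lem:tau} implies
\begin{equation}\label{eq:lower}
\tau\,\ge\,D-D^2/4-E.
\end{equation}
From $\Pf(x)=\Pf(y)=0$ we get $[x,y]=-\Pf(u)$, and therefore
\begin{equation}\label{eq:split}
E\,=\,\Pf(u)\bigl(\Pf(x^*)+\Pf(y^*)\bigr)-\Pf(u)\Pf(v).
\end{equation}
We bound $E$ in three lemmas. The first two do not use the Pl\"ucker relation. They are
unchanged when $(x,y,p)$ is replaced by $(x^*,y^*,p/q)$, so their proofs may assume
$2\le p\le4$.

\begin{lemma}\label{lem:far}
We have $E\le1/4$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_6$ be the products $x_iy_i'$ and $x_i'y_i$. Then
$E=-(\sum z_k)(\sum z_k^*)$, and $N=\sum|z_k|^{p/2}\le1$ by Cauchy--Schwarz. We show that
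$4E\le N^2$ for any six real numbers. Both sides are even and homogeneous of degree $p$.
We may thus assume $\sum z_k>0>\sum z_k^*$ and $\min z_k=-1$. Then
$2\sqrt E\le\sum(z_k-z_k^*)$. A summand can be positive only if $0<z_k<1$, and in that case
$$z_k-z_k^*\,\le\, z_k-z_k^3\,\le\,\tfrac5{27}+z_k^2\,\le\,\tfrac15+z_k^{p/2}.$$
There are at most five such indices, and the entry $-1$ contributes $1$ to $N$. So
$2\sqrt E\le N$.
\end{proof}

For $p\ge2$, we write $v_I=w_Iu_I$, where $w_I=q\int_0^1|y_I+su_I|^{p-2}\,ds$.
For all $p$, we abbreviate $c_i=u_iu_i'$, so that $\Pf(u)=c_1+c_2+c_3$.

\begin{lemma}\label{lem:quartic}
We have $-\Pf(u)\Pf(v)\le\sqrt{2/3}\;D^{3/2}$.
\end{lemma}

\begin{proof}
Let $r_i=\sqrt{w_iw_i'}$. Then $|c_i|\,r_i\le D_i/2$. The standard inequality
$|u_I|^p\le2^{p-2}u_Iv_I$ gives $|c_i|\le4(D_i/8)^{2/p}$. Since $\|y+su\|_p\le1$, the power
mean inequality gives $r_j\le(w_j+w_j')/2\le q\,2^{2/p-1}$. Hence
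$|c_i|\,r_j\le2q(D_i/4)^{2/p}\le3\sqrt{D_i}$ for all $i,j$. Consider the identity
$$\Pf(u)\Pf(v)\,=\,\Bigl(\sum_ic_ir_i\Bigr)^2+\sum_{i<j}c_ic_j(r_i-r_j)^2.$$
At most two pairs $\{i,j\}$ contribute a negative term, and they have a common index $k$.
Label each such pair so that $r_j\ge r_i$. Its term is at least
$-|c_ic_j|r_j^2\ge-\frac32D_j\sqrt{D_i}$. Summing over these pairs, Cauchy--Schwarz yields
$$\Bigl(\sum D_j\sqrt{D_i}\Bigr)^2\le\Bigl(\sum D_iD_j\Bigr)\Bigl(\sum D_j\Bigr)
\le D_k(D-D_k)\max(D,2D_k)\le\tfrac8{27}D^3 .$$
The claim follows because $\frac32\sqrt{8/27}=\sqrt{2/3}$.
\end{proof}

\begin{lemma}\label{lem:near}
If $D\le0.27$, then $\Pf(u)\bigl(\Pf(x^*)+\Pf(y^*)\bigr)\le0.49\,D$.
\end{lemma}

\begin{proof}
The numbers $a_i=x_ix_i'$ satisfy $\sum a_i=0$ and $\sum|a_i|^{p/2}\le1/2$. We write their
absolute values as $\alpha$, $\beta$ and $\alpha+\beta$. Note that $\Pf(x^*)=\sum a_i^*$.
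This vanishes if $p=2$ or if some $a_i$ is zero. The same statements hold for $y$.

{\em Case 1: $2<p\le4$.} If $\Pf(x^*)\ne0$, then it has the sign of the $a_i$ of largest
absolute value, and the other two $a_i$ have the opposite sign. Put $\kappa=3p/4$. For
nonnegative numbers with $\alpha+\beta=1$,
$$1-\alpha^q-\beta^q\,\le\,3\alpha\beta\,\le\,3\cdot4^{p/4-1}(\alpha\beta)^{p/4}
\,\le\,\kappa\,(\alpha\beta)^{p/4}.$$
By homogeneity, $|\Pf(x^*)|\le\kappa|a_1a_2a_3|^{p/4}|a_i|^{p/4-1}$ holds for the largest
$|a_i|$. Since $p\le4$, it holds for every $i$. With $\xi_I=|u_I||x_I|^{p/2-1}$ and
$\{i,j,k\}=\{1,2,3\}$, we obtain
$$c_i\Pf(x^*)\,\le\,\kappa\,G_i\,\xi_i\xi_i',\qquad\text{where}\quad
G_i=|a_ja_k|^{p/4}\le\tfrac12\bigl(|a_j|^{p/2}+|a_k|^{p/2}\bigr)\le\tfrac14 .$$
If $|a_i|$ is the largest, then $|a_j|^{p/2}+|a_k|^{p/2}\le|a_i|^{p/2}$. This gives
$G_i\le1/8$ and $G_i\xi_i\xi_i'\le(\xi_i^2+\xi_i'^2)/16$. Otherwise, $c_i\Pf(x^*)$ can be
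positive only if $c_ia_i<0$. Then one coordinate of the pair, say the first, has
$u_ix_i<0$, and we use $G_i\xi_i\xi_i'\le\xi_i^2/4+\xi_i'^2/16$. Altogether,
$$\Pf(u)\Pf(x^*)\,\le\,\kappa\sum_I\theta_I\,u_I^2\,|x_I|^{p-2},\qquad
\theta_I=\begin{cases}1/4&\text{if }x_Iy_I>x_I^2,\\ 1/16&\text{otherwise.}\end{cases}$$
We add the same inequality with $x$ and $y$ exchanged, and we examine one coordinate $I$.
Suppose $x_Iy_I>0$, and say $|x_I|\le|y_I|$. Then $w_I\ge q|x_I|^{p-2}$ and
$w_I\ge|y_I|^{p-2}$. So the contribution of $I$ is at most $u_Iv_I$ times
$$\kappa\Bigl(\frac1{4q}+\frac1{16}\Bigr)\,=\,\frac3{64}\Bigl(q+5+\frac4q\Bigr)\,\le\,\frac{15}{32}.$$
If $x_Iy_I\le0$, then $|x_I|^{p-2}+|y_I|^{p-2}\le2w_I$, and the factor is at most
$\kappa/8\le3/8$. Summing over $I$ gives the bound $15D/32<0.49\,D$.

{\em Case 2: $4/3\le p<2$.} Put $\rho=2/p-1\in(0,1/2]$. Let
$\tilde x_I=\mathrm{sign}(x_I)|x_I|^{p/2}$, define $\tilde y_I$ likewise, and set
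$m_I=(|\tilde x_I|+|\tilde y_I|)/2$. We write differences as integrals of derivatives.
Cauchy--Schwarz and the concavity of $t^\rho$ then give, respectively,
$$(\tilde x_I-\tilde y_I)^2\le\frac{p^2}{4q}\,u_Iv_I\qquad\text{and}\qquad
|u_I|\le\frac2p\,|\tilde x_I-\tilde y_I|\,m_I^\rho.$$
Hence $|c_i|\le(m_im_i')^\rho D_i/(2q)$. Since $t^{p/2}$ is subadditive, each
$|a_i|^{p/2}$ is at most the sum of the other two. So
$|\tilde x_i\tilde x_i'|=|a_i|^{p/2}\le1/4$, and the same holds for $y$. Using
$p^2/(4q)\le4/3$, we get
$$4m_im_i'\,=\,2|\tilde x_i\tilde x_i'|+2|\tilde y_i\tilde y_i'|
-(|\tilde x_i|-|\tilde y_i|)(|\tilde x_i'|-|\tilde y_i'|)\,\le\,1+\tfrac23D\,\le\,1.2 .$$
Thus $|\Pf(u)|\le0.3^\rho D/(2q)$. Moreover, since $2q/p=1-\rho$,
$$|\Pf(x^*)|\,=\,\alpha^q+\beta^q-(\alpha+\beta)^q\,\le\,(2^{1-q}-1)(\alpha+\beta)^q
\,\le\,(2^{1-q}-1)\,4^{\rho-1}.$$
The same bound holds for $\Pf(y^*)$. As $q\ge1/3$, the expression in the lemma is at most
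$$\frac{2^{1-q}-1}{4q}\;1.2^\rho\,D\,\le\,\frac34\,(2^{2/3}-1)\sqrt{1.2}\;D\,<\,0.49\,D .$$
This finishes the second case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hold24}]
If $0.27<D\le2$, then $D-D^2/4>1/4$, and $\tau>0$ by (\ref{eq:lower}) and
Lemma~\ref{lem:far}. If $D\le0.27$, then (\ref{eq:lower}), (\ref{eq:split}) and Lemmas
\ref{lem:quartic} and \ref{lem:near} give
$$\tau\,\ge\,D\,\bigl(1-0.0675-0.49-\sqrt{0.18}\,\bigr).$$
This is positive because $\sqrt{0.18}<0.43$.
\end{proof}

Theorems \ref{thm:fail24} and \ref{thm:hold24}, with Corollary \ref{cor:pad}, prove
Theorem \ref{thm:main}(c). We expect that the planes $U(t)$ determine the lower threshold.

\begin{conjecture}
The atomic condition holds on $\Gr(2,4)$ if and only if $p_0\le p\le4$.
\end{conjecture}

\section{Averages of small rank}

We next complete the proof of Theorem \ref{thm:main}(a). The first construction shows that
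the bound in Theorem \ref{thm:rank2} cannot be improved, however large $d$ is. As in the
example of \cite{JKL}, the measure has cyclic symmetry.

\begin{theorem}\label{thm:circle}
Fix $d\ge3$. For all sufficiently large $n$ and $p$, there is an average on $\Gr(d,n)$ of
rank two.
\end{theorem}

\begin{proof}
Adding zero coordinates does not change the rank. So it suffices to treat one large odd
$n$, and all large $p$. We index coordinates by $\mathbb Z/n\mathbb Z$ and put
$c_k=\cos(2\pi k/n)$. The circulant matrix $(c_{i-j})$ has rank two, and $|c_k|<1$ for
$k\ne0$. We will realize $\frac dn(c_{i-j})$ as an average.

Consider the random set $I=\{a,a+r,\ldots,a+(d-1)r\}$. Here $a$ is uniform in
$\mathbb Z/n\mathbb Z$, and $r$ is an independent uniform integer in $[n/(16d),\,n/(8d)]$.
Two distinct elements of $I$ differ by an angle between $\pi/(8d)$ and $\pi/4$. For $k\ne0$,
let $\eta_k$ be the probability that $j+k\in I$, given that $j\in I$. This requires
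$k\equiv lr$ for some $0<|l|<d$, and each $l$ allows at most one $r$. Hence
$\eta_k=O(1/n)$, uniformly in $k$.

For a vector $z=(z_k)_{k\ne0}$, let $T_I(z)$ be the span of the $d$ vectors
\begin{equation}\label{eq:span}
e_j+\sum_{i\notin I}z_{i-j}\,e_i\qquad(j\in I).
\end{equation}
Its Pl\"ucker coordinates are $x_I=1$ and, up to sign, the minors of the matrix
$(z_{i-j})_{i\notin I,\,j\in I}$. Let $b_k=c_k/(1-\eta_k)$. We claim that, for $z=b$ and
large $n$, all these minors have absolute value less than $1$. Indeed, if $\eta_k=0$ then
$|b_k|=|c_k|<1$, and otherwise $|b_k|\le\cos(\pi/(8d))+O(1/n)$. For $z=c$, the $2\times2$
minors are $\sin(2\pi(i-i')/n)\sin(2\pi(j-j')/n)$ with $j,j'\in I$. They are at most $1/\sqrt2$
in absolute value, and the larger minors vanish. Passing from $c$ to $b$ changes
each minor by $O(1/n)$. This proves the claim.

We now fix $n$, and a closed ball $B$ around $b$ on which the claim remains true. Let
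$p\to\infty$. By (\ref{eq:P}), the matrix $P(T_I(z))$ converges, uniformly on $B$, to the
matrix with columns (\ref{eq:span}) for $j\in I$ and zero columns for $j\notin I$. Let
$A(z)$ be the expectation of $P(T_I(z))$. It is circulant, by Proposition \ref{prop:P}, and
its trace is $d$. So its diagonal entries are $d/n$, and its other entries have the form
$$A(z)_{j+k,\,j}\,=\,\frac dn\,(1-\eta_k)\bigl(z_k+\epsilon_k(z)\bigr).$$
The map $\epsilon$ is continuous, and it tends to zero uniformly on $B$. For large $p$,
Brouwer's theorem provides $z\in B$ with $z=b-\epsilon(z)$. Then $A(z)=\frac dn(c_{i-j})$.
\end{proof}

Our second construction uses the six diagonals of the icosahedron.

\begin{theorem}\label{thm:ico}
For $p\ge1000$, condition {\rm (AC1)} fails on $\Gr(28,30)$.
\end{theorem}

\begin{proof}
By the rule for $T^\perp$ in Proposition \ref{prop:P}, it is enough to find an average $A$
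on $\Gr(2,30)$ that fixes a three-dimensional space pointwise. Then $\Id-A^\top$ is an
average on $\Gr(28,30)$ of rank at most $27$.

Choose unit vectors on the six diagonals, and let $C$ be the matrix of signs of their inner
products. Their Gram matrix is $\Id+(C-\Id)/\sqrt5$, and its eigenvalues are $2,2,2,0,0,0$.
So $C$ is symmetric, it has ones on the diagonal, and its eigenvalue $\gamma=1+\sqrt5$ has
multiplicity three.

Split the $30$ coordinates into six blocks of five. Choose a block $a$, and distinct indices
$j,j'$ in it, uniformly at random. Define $c\in\RR^{30}$ by $c_j=c_{j'}=0$, and $c_i=C_{ba}$ for
all other $i$, where $b$ is the block of $i$. For $t\ge0$, let $T$ be spanned by
$e_j+tc$ and $e_{j'}+tc$. Then
$$x=e_j\wedge e_{j'}+t\,c\wedge(e_{j'}-e_j),\quad
x^*=e_j\wedge e_{j'}+t^q\,c\wedge(e_{j'}-e_j),\quad\|x\|_p^p=1+56\,t^p.$$
Let $v\in\RR^{30}$ take the constant value $v_b$ on block $b$, where $(v_b)$ is an
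eigenvector of $C$ for $\gamma$. We have $\langle c,v\rangle=Mv_a$ with $M=5\gamma-2$.
Formula (\ref{eq:P}) gives
$$P(T)\,v\,=\,\frac{1+Mt^q}{1+56\,t^p}\;v_a\,(e_j+e_{j'}+2tc).$$
The entries of $e_j+e_{j'}+2tc$ in block $b$ sum to $2\delta_{ab}+2t(5C_{ba}-2\delta_{ab})$.
We average first over $j,j'$ and then over $a$. The result is $Av=\Lambda(t)\,v$, where
$$\Lambda(t)\,=\,\frac{(1+Mt)(1+Mt^q)}{15\,(1+56\,t^p)}.$$
Clearly $\Lambda(0)<1$. For $t=0.99$ we have $(1+Mt)/15>1.0025$, since $M>14.18$.
Also $56\,t^p<0.0025$, since $0.99^{1000}<4.4\cdot10^{-5}$. Hence $\Lambda(0.99)>1$, and
$\Lambda(t)=1$ for some $t$.
\end{proof}

\begin{remark}
The $\ell^p$ norm is strictly convex, so $\Psi_p$ is strictly polyconvex. By Theorem
\ref{thm:ico} and Corollary \ref{cor:pad}, strict polyconvexity does not imply (AC1) in
codimension two when $n\ge30$. This is the codimension left open in \cite{JKL}. Unlike
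the norms used there, ours does not come from an inner product.
\end{remark}

\section{Hadamard matrices and high dimensions}

The exponents in Section 4 are large. We now let both $d$ and $n-d$ grow, and we reach all
$p$ outside $[4/3,4]$. The first step turns a small negative eigenvalue into a loss of rank.

\begin{lemma}\label{lem:amp}
Let $0<d<n$. Suppose that, for every small $\delta>0$, some average on $\Gr(d,n)$ has the
eigenvalue $-\delta$ with an eigenspace of dimension at least $n-d$. Then {\rm (AC1)} fails on
$\Gr(d',n')$ whenever $d'$ and $n'-d'$ are large enough.
\end{lemma}

\begin{proof}
Take $\delta=1/(l-1)$ for a large integer $l$, and let $A$ be such an average, with
measure $\mu$. We form a random subspace $T_1\oplus\cdots\oplus T_l$ of $(\RR^n)^l$.
One summand, chosen uniformly, is all of $\RR^n$. The others are drawn from $\mu$. The
dimension is always $ld+(n-d)$. By Proposition \ref{prop:P}, the average is block diagonal,
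with $l$ blocks equal to $((l-1)A+\Id)/l$. Each block has rank at most $d$. So the total
rank is at most $ld$, and Corollary \ref{cor:pad} applies.
\end{proof}

\begin{corollary}\label{cor:big}
If $p>4$, then {\rm (AC1)} fails whenever $d$ and $n-d$ are large enough.
\end{corollary}

\begin{proof}
Fix a pair in Theorem \ref{thm:fail24} with $\tau<0$. For small $\delta>0$, we can choose
$\lambda$ in (\ref{eq:quad}) so that $A^2-A=\delta(1+\delta)\Id$. Then $A$ is diagonalizable,
with eigenvalues in $\{1+\delta,-\delta\}$. Its trace is $2$, so both have multiplicity two.
\end{proof}

For $p<4/3$ we need a subspace whose Pl\"ucker coordinates are spread very evenly.
Let $m=2^k$ and $n=2m$. The Walsh--Hadamard matrix $H$ has entries
$(-1)^{a\cdot b}/\sqrt m$ for $a,b\in\mathbb F_2^k$. It is symmetric and $H^2=\Id$. The
orthogonal projection onto its graph $\{(v,Hv)\}$ is
$$Q=\frac{\Id+R}2,\qquad\text{where}\quad R=\begin{bmatrix}0&H\\H&0\end{bmatrix}.$$
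Let $x$ be the Pl\"ucker vector of the graph, with $\|x\|_2=1$. The squares $x_I^2$ are the
$m\times m$ principal minors of $Q$, and they form the determinantal point process with
kernel $Q$; see \cite[Lemma 3.1 and Section 4]{DFRS}. By Cauchy--Binet, its generating
function is
\begin{equation}\label{eq:gen}
\sum_Ix_I^2\,\prod_{i\in I}\alpha_i\prod_{i\notin I}\beta_i
\,=\,\det\bigl(\diag(\alpha)\,Q+\diag(\beta)(\Id-Q)\bigr).
\end{equation}
The next lemma says that this process has almost maximal R\'enyi entropy. The moment
count in its proof is of the kind familiar from asymptotic freeness for Hadamard matrices
\cite{AF}.

\begin{lemma}\label{lem:entropy}
For fixed $1<p<2$, we have $\sum_I|x_I|^p\ge2^{\,n(1-p/2)-o(n)}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $0<\rho<1$ and write $\sigma=p/2$. For $s\in\{\pm1\}^n$, let $\nu(s)$ be the value of
(\ref{eq:gen}) at $\alpha_i=(1+\rho s_i)/2$ and $\beta_i=(1-\rho s_i)/2$. Thus
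$$\nu(s)\,=\,2^{-n}\det\bigl(\Id+\rho\,\diag(s)R\bigr)\,>\,0.$$
We apply the subadditive function $t^\sigma$ to the left side of (\ref{eq:gen}), and we sum
over $s$. This gives
$$\sum_s\nu(s)^\sigma\,\le\,c_\rho^{\,n}\sum_I|x_I|^p,\qquad\text{where}\quad
c_\rho=\Bigl(\frac{1+\rho}2\Bigr)^\sigma+\Bigl(\frac{1-\rho}2\Bigr)^\sigma.$$
Now let $s$ be uniformly random. Jensen's inequality shows that the left side is at least
$2^{n(1-\sigma)}e^{\sigma F}$, where
$$F\,=\,\mathbb E\log\det\bigl(\Id+\rho\,\diag(s)R\bigr)
\,=\,\sum_{j\ge1}\frac{(-1)^{j+1}\rho^j}{j}\;\mathbb E\tr\bigl((\diag(s)R)^j\bigr).$$
Each trace is at most $n$ in absolute value, because $\diag(s)R$ is orthogonal. Expand the
$j$th trace as a sum over sequences of $j$ indices. A sequence contributes to the
expectation only if every index occurs an even number of times. There are $O_j(n^{j/2})$ such
sequences, and each contributes at most $m^{-j/2}$ in absolute value. So, for each fixed $j$,
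the expectation is bounded independently of $n$. Dominated convergence gives $F=o(n)$.
The lemma follows because $c_\rho\to1$ as $\rho\to1$.
\end{proof}

\begin{theorem}\label{thm:small}
If $p<4/3$, then {\rm (AC1)} fails whenever $d$ and $n-d$ are large enough.
\end{theorem}

\begin{proof}
For $0\le t\le1$, let $T_t\in\Gr(m,2m)$ be the row span of
$\bigl[\,(1+t)\Id\;\;(1-t)H\,\bigr]$. Let $f(t)$ be the $\ell^p$ norm of the vector of
maximal minors of this matrix. Then $f(1)=2^m$, while Lemma \ref{lem:entropy} gives
$$f(0)\,=\,2^{m/2}\|x\|_p\,\ge\,2^{\,m(2/p-1/2)-o(m)}.$$
The hypothesis $p<4/3$ says that $2/p-1/2>1$. So we can fix $m$ with $f(0)>f(1)$.

The rows of our matrix are $(e_i,He_i)+t\,(e_i,-He_i)$. The map $e^{s(\Id-Q)}$ replaces
$t$ by $e^st$ in these rows. Hence (\ref{eq:deriv}) implies
$$\tr\bigl((\Id-Q)P(T_t)\bigr)\,=\,t\,f'(t)/f(t).$$
This function of $t$ is continuous, it vanishes at $0$, and it is negative somewhere.
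For every small $\delta>0$ we can therefore choose $t$ at which it equals $-m\delta$.

It remains to symmetrize. Let $G_0$ be the group of signed permutations of $\RR^m$
generated by the translations $e_a\mapsto e_{a+b}$ and the sign changes
$e_a\mapsto(-1)^{a\cdot b}e_a$. Conjugation by $H$ exchanges these two families. A matrix
that commutes with the sign changes is diagonal, so only scalars commute with all of $G_0$.
Let $G$ be generated by the matrices $g\oplus HgH$, for $g\in G_0$, and by the swap of the two
summands of $\RR^m\oplus\RR^m$. This is a group of signed permutations. If a matrix commutes
with all $g\oplus HgH$, then its diagonal blocks are scalar and its other two blocks are
multiples of $H$. Using the swap, we see that the matrices commuting with $G$ are exactly the
linear combinations of $Q$ and $\Id-Q$.

Let $A$ be the mean of $P(gT_t)=gP(T_t)g^{-1}$ over $g\in G$. It commutes with $G$, and
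$\tr((\Id-Q)A)=-m\delta$. Hence $A$ acts as $-\delta$ on the $m$-dimensional kernel of $Q$.
The theorem now follows from Lemma \ref{lem:amp}.
\end{proof}

Corollary \ref{cor:big} and Theorem \ref{thm:small} together give Theorem \ref{thm:main}(b).
Thus an exponent that satisfies (AC1) on all Grassmannians must lie in $[4/3,4]$.
Is there such an exponent other than $p=2$?

\begin{thebibliography}{10}
\small

\bibitem{AF} G.~Anderson and B.~Farrell:
{\em Asymptotically liberating sequences of random unitary matrices},
Advances in Mathematics {\bf 255} (2014) 381--413.

\bibitem{ADHR} A.~Arroyo-Rabasa, G.~De Philippis, J.~Hirsch and F.~Rindler:
{\em Dimensional estimates and rectifiability for measures satisfying linear PDE constraints},
Geometric and Functional Analysis {\bf 29} (2019) 639--658.

\bibitem{BK} A.~Bloch and S.~Karp:
{\em Gradient flows, adjoint orbits, and the topology of totally nonnegative flag varieties},
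Communications in Mathematical Physics {\bf 398} (2023) 1213--1289.

\bibitem{DDG} G.~De Philippis, A.~De Rosa and F.~Ghiraldin:
{\em Rectifiability of varifolds with locally bounded first variation with respect to
anisotropic surface energies},
Communications on Pure and Applied Mathematics {\bf 71} (2018) 1123--1148.

\bibitem{DGPR} G.~De Philippis, L.~Gennaioli, A.~Pigati and F.~Rindler:
preprint (2026), as quoted in the introductions of \cite{DFT} and \cite{JKL}.

\bibitem{DFT} A.~De Rosa, B.~Firester and R.~Tsiamis:
{\em Regularity of varifolds with bounded anisotropic first variation},
{\tt arXiv:2609.20459}.

\bibitem{DT} A.~De Rosa and R.~Tione:
{\em Regularity for graphs with bounded anisotropic mean curvature},
Inventiones Mathematicae {\bf 230} (2022) 463--507.

\bibitem{DFRS} K.~Devriendt, H.~Friedman, B.~Reinke and B.~Sturmfels:
{\em The two lives of the Grassmannian}, {\tt arXiv:2401.03684}.

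\bibitem{FT} B.~Firester and R.~Tsiamis:
{\em The anisotropic Michael--Simon inequality}, {\tt arXiv:2608.31164}.

\bibitem{JKL} J.~Jakimiuk, S.~Kolasi\'nski and M.~Le\'sniak:
{\em Geometry of the atomic condition}, {\tt arXiv:2607.22782}.

\end{thebibliography}

\end{document}
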